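\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Green's function of explicit finite difference schemes:\\
complete expansions and two-sided bounds}
\author{Claude}
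\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the convolution powers of an arbitrary finitely supported complex sequence on the whole of their support. We give an expansion to any
order $M$, with a remainder bounded by $n^{-M}$ times an envelope, and we prove that the envelope is attained up to a constant. Under the von Neumann
condition alone, we obtain a local limit theorem to any order with generalized Gaussian remainders. It covers all dispersive cases and identifies the best
constants in the exponentials. For the Lax-Wendroff and Beam-Warming schemes, we determine the exact accuracy of the damped Airy approximation
proposed by Coulombel and the second term in the growth of the $\ell^1$ norm.
\end{abstract}
\bigskip

We write $\N=\{0,1,\dots\}$, and the time $n$ is always a positive integer. Positive constants $C$ and $c$ may change at each occurrence and never
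depend on time or position. The notation $A\asymp B$ means $cB\le A\le CB$. A \emph{chain} is a finite integer combination of piecewise $C^1$
paths, and two chains are \emph{homologous} if their difference is a boundary. The coefficient of $t^l$ in a power series $g$ is denoted $[t^l]\,g$.

\section{Introduction and main results}

\subsection{Introduction}

An explicit one-step scheme with constant scalar coefficients is a recurrence $u^{n+1}=a\star u^n$, where $a$ is a finitely supported sequence on $\Z$.
Its Green's function $\G^n$ is the $n$-th convolution power of $a$:
\begin{equation}\label{fourier}
\G_j^n=\frac1{2\pi}\int_{-\pi}^{\pi}\e^{-\ii j\theta}F(\theta)^n\dd\theta,\qquad F(\theta):=\sum_{\ell\in\Z}a_\ell\,\e^{\ii\ell\theta}.
\end{equation}
For example, the Lax-Wendroff scheme with Courant number $\lambda\in(0,1)$ has $a_0=1-\lambda^2$ and $a_{\pm1}=(\lambda^2\pm\lambda)/2$.
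Like the Beam-Warming scheme, it satisfies
\begin{equation}\label{LWtype}
|F(\theta)|<1\ \text{ for }0<|\theta|\le\pi,\qquad F(\theta)=\exp\big(\ii\alpha\theta-\ii c_3\theta^3-c_4\theta^4+O(\theta^5)\big),
\end{equation}
with $\alpha\in\R$, $c_3\in\R\setminus\{0\}$ and $c_4>0$. Up to a reflection we may take $c_3>0$.

Under \eqref{LWtype}, Coulombel \cite{Cou} proved a generalized Gaussian bound for $\G_j^n$ when $j\ge\alpha n$, and isolated a leading oscillating
term when $j<\alpha n$, with an error that is bounded in $\ell^1$. (A mistake on the oscillating side was later corrected in \cite[Appendix A]{CF3}.)
He also observed numerically that $\G_j^n$ is very close to
\begin{equation}\label{defH}
\cH_j^n:=\frac{1}{(3c_3n)^{1/3}}\Ai\left(\frac{j-\alpha n}{(3c_3n)^{1/3}}\right)\exp\left(-\frac{c_4\,\min(j-\alpha n,0)^2}{9c_3^2\,n}\right),
\end{equation}
and left open the problem of estimating the difference. In this article we remove the hypothesis \eqref{LWtype} altogether, we expand $\G_j^n$ to
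any order, and we find its true size in every part of its support. The estimate of $\G^n-\cH^n$ is one of the consequences.

\subsection{A reminder on local limit theorems}

Suppose that $\max_\R|F|=1$. At a point where $|F|=1$, the first nonlinear Taylor coefficient of $\log F$ either has negative real part (the
\emph{parabolic} case) or is purely imaginary (the \emph{dispersive} case). Shifts aside, Thom\'ee \cite{Tho} showed that $\G^n$ is bounded in
$\ell^1$ exactly when all these points are parabolic. In the dispersive case, Hedstrom \cite{Hed1} found the growth rate of the norm, and Girard
\cite{Gir} found the leading constant when $|F|$ has a single maximum. Saddle point descriptions of the oscillations near a discontinuity go back to
Serdyukova \cite{Ser} and Hedstrom \cite{Hed2}.

Following \cite{DSC}, Randles and Saloff-Coste \cite{RSC} proved local limit theorems for general finitely supported sequences. They identify the
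leading term, with an error that is small compared to $\|\G^n\|_{\ell^\infty}$. More is known in the parabolic case. After \cite{CF1,Coe}, Coulombel and
Faye \cite{CF2} obtained an expansion to any order with generalized Gaussian remainders, and Alves, Randles and Valdovinos \cite{ARV} obtained results
of this kind on $\Z^d$. The dispersive case is left open in \cite{CF2}, and we know of no later solution. Theorem \ref{thm2} below provides one.

Local limit theorems do not give the size of $\G_j^n$ where it is exponentially small. For nonnegative sequences this is a classical large deviation
problem, see \cite[Section VIII.8]{FS} and the uniform expansions of \cite{Lla}. For complex sequences, saddle points may compete, merge or cancel each
other. It is known that the growth rate in a fixed direction is governed by saddle points, see Duistermaat and van der Kallen \cite{DvK} for constant
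terms and the Morse theoretic approach in \cite{PW}. We borrow that point of view. We also use the method of Chester, Friedman and Ursell \cite{CFU} for
merging saddle points, as extended by Levinson \cite{Lev} and Bleistein \cite{Ble}. Our contribution in Theorem \ref{thm1} is the uniformity over the
whole support, for every sequence, together with the matching lower bound.

\subsection{Main results}

The following assumption only excludes multiples of a shift.

\begin{assumption}\label{hyp1}
The complex sequence $a$ is finitely supported, and the smallest and largest points $\ell_-,\ell_+$ of its support are distinct.
\end{assumption}

We regard $F$ as a holomorphic function on the cylinder $\C/2\pi\Z$. A \emph{saddle point for the velocity} $v\in\R$ is a point $\theta$ where
$F(\theta)\neq0$ and $F'(\theta)=\ii vF(\theta)$. Near such a point,
\begin{equation}\label{defpsi}
F(\theta+\xi)=F(\theta)\,\e^{\ii v\xi+\psi(\xi)},\qquad \psi(\xi)=-\gamma\,\xi^p+O(\xi^{p+1}),\qquad p\ge2,\quad\gamma\neq0.
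\end{equation}
The set $\{\xi:\gamma\xi^p\ge0\}$ consists of $p$ half-lines $V_1,\dots,V_p$, which we orient outwards. A \emph{star} is a nonzero integer combination
$\Gamma=\sum m_iV_i$ with $\sum m_i=0$. Its part in $\{|\xi|\le\delta\}$ is denoted $\Gamma^\delta$.

For $x\in\R$ we write
\begin{equation}\label{defrho}
\omega:=\frac xn=\sigma\rho^{\,p-1}\quad(\sigma=\pm1,\ \rho\ge0),\qquad r:=\max(n^{-1/p},\rho).
\end{equation}
By the implicit function theorem, each root $z$ of
\begin{equation}\label{roots}
p\,\gamma\,z^{p-1}=-\ii\,\sigma
\end{equation}
gives, for small $\rho$, a solution $\xi_z(\rho)=\rho z+O(\rho^2)$ of $\psi'(\xi)=\ii\omega$. We set $S_z(\rho):=\psi(\xi_z)-\ii\omega\xi_z=O(\rho^p)$.
In Section \ref{sec:local} we attach to $\Gamma$ and $\sigma$ a nonempty set $Z^\sigma$ of roots of \eqref{roots}, which are the highest passes that
$\Gamma$ has to cross. The \emph{local envelope} is
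\begin{equation}\label{defw}
w(n,x):=\big(n\,r^{p-2}\big)^{-1/2}\,\max_{z\in Z^\sigma}\big|\e^{nS_z(\rho)}\big|.
\end{equation}
When there are several saddle points $\theta_k$, all these objects carry the index $k$.

\begin{theorem}\label{thm1}
Let Assumption \ref{hyp1} hold and let $v\in[\ell_-,\ell_+]$. Write $x=j-vn$ and $\omega=x/n$. There exists $\varepsilon>0$ such that, in the cone
$\{\ell_-n\le j\le\ell_+n,\ |\omega|\le\varepsilon\}$ and for every $M\in\N$,
\begin{equation}\label{main}
\Big|\,\G_j^n-\sum_{m=0}^{M-1}\frac{A_m(n,j)}{n^m}\,\Big|\le\frac{C_M}{n^M}\,W_j^n .
\end{equation}
The terms $A_m$ and the envelope $W$ are as follows. All functions $u$ and $\zeta$ below are holomorphic near $\{|\omega|\le\varepsilon\}$, and the
functions $\zeta$ vanish at $0$.
\begin{itemize}
\item[(a)] If $\ell_-<v<\ell_+$, there are saddle points $\theta_1,\dots,\theta_K$ for the velocity $v$, $K\ge1$, and stars $\Gamma_k$ such that
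\begin{align*}
A_m(n,j)&=\sum_{k=1}^K\e^{-\ii j\theta_k}F(\theta_k)^n\sum_{l=0}^{p_k-2}\frac{u_{k,l,m}(\omega)}{2\pi}\int_{\Gamma_k}t^l\,\e^{nP_k(t,\omega)}\dd t,\\
P_k(t,\omega)&=-\gamma_kt^{p_k}+\sum_{l=0}^{p_k-2}\zeta_{k,l}(\omega)\,t^l,\qquad
W_j^n=\sum_{k=1}^K\big|\e^{-\ii j\theta_k}F(\theta_k)^n\big|\,w_k(n,x).
\end{align*}
\item[(b)] If $v=\ell_-$, let $\ell_-+d$ be the second point of the support of $a$ and $b:=a_{\ell_-+d}/a_{\ell_-}$. Then
$$
A_m(n,j)=a_{\ell_-}^n\sum_{l=0}^{d-1}u_{l,m}(\omega)\,[t^{x-l}]\,\e^{nP(t,\omega)},\qquad P(t,\omega)=b\,t^d+\sum_{l=0}^{d-1}\zeta_l(\omega)\,t^l.
$$
For $x\ge1$, $W_j^n=x^{-1/2}\sum_\vartheta|\e^{-\ii j\vartheta}F(\vartheta)^n|$, where $\vartheta$ runs over the $d$ saddle points for the velocity $j/n$
whose imaginary part tends to $+\infty$ as $\omega\to0$. For $x=0$, $W_j^n=|a_{\ell_-}|^n$. The case $v=\ell_+$ is obtained by reflection.
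\end{itemize}
The envelope is attained: there is $c>0$ such that, for $n$ large and for every set $I$ of at least $n^{1/3}$ consecutive integers in the cone,
\begin{equation}\label{lower}
\#\big\{j\in I:\ |\G_j^n|\ge c\,W_j^n\big\}\ge c\,\#I .
\end{equation}
\end{theorem}

Finitely many cones cover the support of $\G^n$ for all $n$, and the case $M=0$ reads $|\G_j^n|\le CW_j^n$. The integrals in (a) are Gaussian for
$p_k=2$, and they are the Airy function and its derivative for $p_k=3$. For $d=1$, the terms in (b) are Poisson weights. A lower bound at every $j$ is
impossible since $\G^n$ oscillates. The length $n^{1/3}$ cannot be replaced by $o(n^{1/3})$, as Corollary \ref{cor2} shows near a zero of $\Ai$.

For the Lax-Wendroff scheme, the saddle points solve a quadratic equation in $\e^{\ii\theta}$ with discriminant $(1-\lambda^2)(v^2-\lambda^2)$.
Theorem \ref{thm1} thus exhibits, besides the front $j=\lambda n$, a second and exponentially small Airy front at $j=-\lambda n$.

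The two-sided bound can be stated without saddle points. Let
$$
B_j^n:=\inf_{\cC}\frac1{2\pi}\int_\cC\big|\e^{-\ii j\theta}F(\theta)^n\big|\,|{\rm d}\theta|,\qquad
h_*(v):=\inf_\cC\,\max_{\theta\in\cC}\big(\log|F(\theta)|+v\im\theta\big),
$$
where $\cC$ runs over the cycles of the cylinder that are homologous to $\R/2\pi\Z$. By Cauchy's theorem, $|\G_j^n|\le B_j^n$. This elementary
bound turns out to be sharp for every sequence.

\begin{corollary}\label{cor1}
Under Assumption \ref{hyp1}, there is $c>0$ such that, for $n$ large, every set $I\subset[\ell_-n,\ell_+n]$ of at least $n^{1/3}$ consecutive integers
contains at least $c\,\#I$ points where $|\G_j^n|\ge c\,B_j^n$. Moreover, for $\ell_-<v<\ell_+$,
$$
\lim_{n\to\infty}\frac1n\log\max_{|j-vn|\le n^{1/3}}|\G_j^n|=h_*(v).
$$
\end{corollary}

We next make the result explicit in the regions that carry the mass. The following normalization can always be achieved by multiplying $a$ by a constant.

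\begin{assumption}\label{hyp2}
There holds $\max_\R|F|=1$.
\end{assumption}

Since $1-|F|^2$ is a nonzero trigonometric polynomial, there are finitely many \emph{tangency points} $\theta_1,\dots,\theta_K\in\R/2\pi\Z$ where $|F|=1$.
Each is a saddle point for a real velocity $\alpha_k$, its \emph{drift}. (Hopf's lemma, applied inside and outside the unit circle, gives
$\ell_-<\alpha_k<\ell_+$.) Fix one of them and drop the index $k$. In addition to \eqref{defpsi}, we have
$$
\re\psi(\xi)=-\beta\,\xi^q+O(\xi^{q+1})\quad\text{for }\xi\in\R,\qquad\beta>0,\quad q\ge p\ \text{ even}.
$$
The point is parabolic if $p=q$, and then $\re\gamma=\beta$. It is dispersive if $p<q$, and then $\re\gamma=0$. Among the roots of \eqref{roots} with
$\sigma\im z\le0$, let $Z^\sigma$ consist of those closest to the real axis, and let $y^\sigma$ be their distance to it. Lemma \ref{lem:tangency} shows that
this agrees with the previous notation. We set
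\begin{equation}\label{defkappa}
(\mu^\sigma,\kappa^\sigma):=\begin{cases}
\big(p,\ (1-1/p)\,y^\sigma\big)&\text{if }y^\sigma>0,\\[2pt]
\big(q,\ \beta\,(p|\gamma|)^{-q/(p-1)}\big)&\text{if }y^\sigma=0.
\end{cases}
\end{equation}
The second case is that of a weakly damped wavetrain. It occurs when $p<q$ and either $p$ is even or $\sigma\im\gamma<0$. With $\sigma$ the sign of
$x$, and for $\tau>0$, let
$$
E^\tau(n,x):=\frac1{n^{1/p}}\Big(1+\frac{|x|}{n^{1/p}}\Big)^{-\frac{p-2}{2p-2}}\exp\Big(-\tau\,\kappa^\sigma\,n\,\Big|\frac xn\Big|^{\frac{\mu^\sigma}{p-1}}\Big).
$$
Let $\psi^\flat$ be the Taylor polynomial of $\psi$ of degree $q$, and write $\psi=\psi^\flat+\xi^q\varphi(\xi)$, so that $\varphi(0)=0$. As in
\cite{CF2}, we define polynomials $Q_m$ by a generating series, and we set
$$
\e^{\,n\xi^q\varphi(s\xi)}=\sum_{m\ge0}Q_m(n,\xi)\,s^m,\qquad
\cK_m(n,x):=\frac1{2\pi}\int_\R Q_m(n,\xi)\,\e^{n\psi^\flat(\xi)-\ii x\xi}\dd\xi .
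$$
Thus $\cK_0$ is the fundamental solution of the modified equation $\partial_tu=\psi^\flat(\ii\partial_x)u$, and $\cK_m=Q_m(n,\ii\partial_x)\cK_0$.

\begin{theorem}\label{thm2}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold, let $M\in\N$ and $\tau\in(0,1)$. There exist $C,c>0$ such that, for all $n\ge1$ and $j\in\Z$,
\begin{equation}\label{LLT}
\Big|\,\G_j^n-\sum_{k=1}^K\e^{-\ii j\theta_k}F(\theta_k)^n\sum_{m=0}^{M-1}\cK_{k,m}(n,j-\alpha_kn)\Big|
\le C\sum_{k=1}^K\frac{E_k^\tau(n,j-\alpha_kn)}{n^{M/q_k}}+C\,\e^{-c(n+|j|)} .
\end{equation}
For every such sequence $a$ and every $\tau>1$, the estimate with $M=0$ is false.
\end{theorem}

In any region $|j|\le Cn$, the last term can be absorbed by decreasing $\tau$. When all points are parabolic we therefore recover the expansion of
\cite{CF2}. Under \eqref{LWtype}, the constants are $\kappa^+=2/(3\sqrt{3c_3})$ and $\kappa^-=c_4/(9c_3^2)$. In that case we can also answer the
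question raised in \cite{Cou}.

\begin{corollary}\label{cor2}
Assume \eqref{LWtype} with $c_3>0$, and write $x=j-\alpha n$. For all $n\ge1$ and $j\in\Z$,
\begin{equation}\label{GH}
|\G_j^n-\cH_j^n|\le\frac{C}{n^{2/3}}\Big(1+\frac{|x|}{n^{1/3}}\Big)^{1/4}\times
\begin{cases}\exp(-c\,x^{3/2}/n^{1/2})&\text{if }x\ge0,\\ \exp(-c\,x^2/n)&\text{if }x<0.\end{cases}
\end{equation}
For every $s\in[1,+\infty]$ and $n$ large, $\|\G^n-\cH^n\|_{\ell^s}\asymp n^{-\frac58+\frac1{2s}}$.
\end{corollary}

In particular the error tends to zero in $\ell^1$, at the exact rate $n^{-1/8}$.

Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section \ref{sec2}, and Theorem \ref{thm2} in Section \ref{sec3}. Section \ref{sec4} contains the
proof of Corollary \ref{cor2} and two results on the growth of $\|\G^n\|_{\ell^1}$.

\section{Proof of the main results. I. The whole support}\label{sec2}

In the upper bounds we may assume that $n$ is large, since a cone contains finitely many points with $n\le n_0$.

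\subsection{Preliminary facts}

For $\ell_-<v<\ell_+$, let $h_v(\theta):=\log|F(\theta)|+v\im\theta$. This function tends to $+\infty$ at both ends of the cylinder. Its critical points are the
saddle points for the velocity $v$, and they are finite in number. We define stars at a critical point $\theta$ of a polynomial $f$ as above, with
$\psi(\xi)=f(\theta+\xi)-f(\theta)$. The first lemma is a form of the mountain pass principle.

\begin{lemma}\label{lem:pass}
Let $h$ be either $h_v$ on the cylinder, or the real part of a polynomial of degree at least $2$ on $\C$. Let $\cC$ be a chain and let $h_*$ be the infimum
of $\max h$ over the chains homologous to $\cC$. Assume that $h_*>-\infty$ and that $h<h_*$ on $\partial\cC$. Then there are distinct critical points
$\theta_1,\dots,\theta_K$ at level $h_*$, with $K\ge1$, and stars $\Gamma_k$ such that, for every small $\delta>0$, the chain $\cC$ is homologous to
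\begin{equation}\label{decomp}
\cC_0+\sum_{k=1}^K\big(\theta_k+\Gamma_k^\delta\big),\qquad\text{with }h<h_*\text{ on }\cC_0 .
\end{equation}
\end{lemma}

\begin{proof}
Surround the critical points at level $h_*$ by disjoint coordinate discs $U_k$ in which $h=h_*-\re t^{p_k}$, and let
$\Omega:=\{h<h_*\}\cup\bigcup_kU_k$. Let $\Phi$ be the time one flow of the bounded vector field $-\chi(h)\nabla h/(1+|\nabla h|^2)$, where the smooth
cutoff $\chi\ge0$ equals $1$ on $[h_*-1,+\infty)$ and vanishes near $-\infty$.

We claim that $\Phi$ maps $\{h\le h_*+\eta\}$ into $\Omega$ for some $\eta>0$. Otherwise there are trajectories of duration one that end outside $\Omega$
and along which $h_*\le h\le h_*+o(1)$. They stay in a compact set: on the cylinder because $h\to+\infty$ at the ends, and on $\C$ because
$|\nabla h|\to\infty$ at infinity. A subsequence converges to a trajectory on which $h=h_*$, that is, to a critical point at level $h_*$. This is absurd, since
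such a point belongs to the open set $\Omega$.

Take a chain homologous to $\cC$ on which $h\le h_*+\eta$, apply $\Phi$, and add the trajectories of the boundary points. After subdivision, $\cC$ is
homologous to a chain in $\{h<h_*\}$ plus chains $\cC_k$ in $U_k$, and $\partial\cC_k\subset\{h<h_*\}$. The set $U_k\cap\{h<h_*\}$ has $p_k$ components,
and the $i$-th one contains the beginning of $\theta_k+V_i$. Let $m_i$ be the total multiplicity of $\partial\cC_k$ in this component. Then $\sum m_i=0$.
Since $U_k$ is a disc, $\cC_k$ is homologous to $\theta_k+(\sum m_iV_i)^\delta$ plus a chain in $\{h<h_*\}$. We discard the points for which all $m_i$
vanish. At least one point remains, by the definition of $h_*$.
\end{proof}

At a nondegenerate critical point, a truncated star is a nonzero multiple of a segment in the direction of steepest descent. We shall use Laplace's method
in the following form, where primes denote derivatives in the first variable.

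\begin{lemma}\label{lem:laplace}
Let $\cC=\cC_0+\sum_{z\in Z}m_zI_z$ be a chain in $\C$, let $f$ be holomorphic near $\cC\times\{0\}$, and let $f_0:=f(\cdot,0)$. Assume that the points of
the finite set $Z\neq\emptyset$ are nondegenerate critical points of $f_0$ with $\re f_0=h_*$, that $I_z$ is a short segment of steepest descent centered at
$z$, and that $\re f_0<h_*$ on $\cC_0$. Let $z(\rho)$ be the critical point of $f(\cdot,\rho)$ near $z$, and let $D:=\max_Z|\e^{Tf(z(\rho),\rho)}|$. For small
$\rho$, there is an $O(\rho)$ deformation $\cC_\rho$ of $\cC$ with the same boundary such that, for $T\ge1$,
\begin{gather*}
\int_{\cC_\rho}|\e^{Tf}|\,|{\rm d}z|\le C\,T^{-1/2}D,\\
\int_{\cC_\rho}\e^{Tf}g\dd z=\sum_{z\in Z}m_z\Big(\frac{-2\pi}{Tf''(z(\rho),\rho)}\Big)^{1/2}\e^{Tf(z(\rho),\rho)}\,g(z(\rho))+O(T^{-3/2}D).
\end{gather*}
This is uniform in $\rho$, and in $g$ holomorphic and bounded on a fixed neighborhood of $\cC$. The square roots are fixed by the orientation of $I_z$.
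\end{lemma}

\begin{proof}
Translate $I_z$ by $z(\rho)-z$ and reconnect its ends. At a point $\tilde z$ of the new segment, we have
$\re f(\tilde z,\rho)\le\re f(z(\rho),\rho)-c|\tilde z-z(\rho)|^2$. On the rest of the chain $\re f\le h_*-c$, while $\re f(z(\rho),\rho)=h_*+O(\rho)$. This
gives the first estimate. The second one follows by Taylor expansion at $z(\rho)$. The terms of relative order $T^{-1/2}$ are odd and integrate to zero.
\end{proof}

\subsection{The contribution of one saddle point}\label{sec:local}

We fix a function $\psi$ as in \eqref{defpsi} and a star $\Gamma$. We take $\delta$ so small that $\psi$ is holomorphic near $\{|\xi|\le\delta\}$ and
$\re\psi(\xi)\le-\frac34|\gamma||\xi|^p$ on $\Gamma^\delta$. Our goal is to study
$$
J(n,x):=\frac1{2\pi}\int_{\Gamma^\delta}\e^{n\psi(\xi)-\ii x\xi}\dd\xi .
$$
With the notation \eqref{defrho}, the substitution $\xi=\rho z$ turns the exponent into $Tf(z,\rho)$, where
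$$
T:=n\rho^p,\qquad f(z,\rho):=\rho^{-p}\psi(\rho z)-\ii\sigma z,\qquad f_0(z)=-\gamma z^p-\ii\sigma z .
$$
The critical points of $f_0$ are the roots of \eqref{roots}, and they are nondegenerate.

Let $A:=\max_{t\ge0}(t-|\gamma|t^p)$, and take $R_0$ so large that $t-|\gamma|t^p/4\le-A-1$ for $t\ge R_0$. The $p$ half-lines $\{\gamma z^p\le0\}$
separate the $V_i$ from each other, so every chain homologous to $\Gamma^{R_0}$ meets one of them. There $\re f_0\ge-A$, whereas $\re f_0\le-A-1$ on
$\partial\Gamma^{R_0}$. By Lemma \ref{lem:pass}, $\Gamma^{R_0}$ is homologous to a chain
\begin{equation}\label{decomploc}
\cC_0+\sum_{z\in Z^\sigma}m_zI_z,\qquad m_z\neq0,
\end{equation}
as in Lemma \ref{lem:laplace}. We fix any such chain, and this defines $Z^\sigma$. Its level $h_*$ is at least $-A$.

\begin{proposition}\label{prop:local}
There is $R>0$, depending only on $p,\gamma,\Gamma$, such that the following holds for $\varepsilon$ small, $n$ large and $|x|\le\varepsilon n$.
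\begin{itemize}
\item[(i)] Let $\varpi(\xi):=1$ for $|\xi|\le Rr$ and $\varpi(\xi):=\exp(|\gamma|n|\xi|^p/4)$ otherwise. There is a chain $\cC$ in $\{|\xi|\le\delta\}$ with the same
boundary as $\Gamma^\delta$ such that
$$
\int_\cC\big|\e^{n\psi(\xi)-\ii x\xi}\big|\,\varpi(\xi)\,|{\rm d}\xi|\le C\,w(n,x).
$$
\item[(ii)] If $T\ge1$ and $|s|\le1$, then
$$
J\Big(n,x+\frac sr\Big)=\sum_{z\in Z^\sigma}\frac{m_z\,\e^{nS_z(\rho)}}{\sqrt{-2\pi n\,\psi''(\xi_z)}}\,\e^{-\ii s\xi_z/\rho}+O\Big(\frac{w(n,x)}T\Big).
$$
\item[(iii)] If $T$ stays bounded, then $w(n,x)\asymp n^{-1/p}$ and
$$
J(n,x)=n^{-1/p}H(x/n^{1/p})+O(n^{-2/p}),\qquad H(y):=\frac1{2\pi}\int_\Gamma\e^{-\gamma z^p-\ii yz}\dd z .
$$
\item[(iv)] If $|x'-x|\le1/r$, then $w(n,x')\asymp w(n,x)$ and $|J(n,x')-J(n,x)|\le C\,r\,|x'-x|\,w(n,x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let first $T\ge1$, so that $r=\rho$. In the variable $z$, we replace the part $\Gamma^{R_0}$ of $\Gamma^{\delta/\rho}$ by the chain $\cC_\rho$ that Lemma
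\ref{lem:laplace} associates with \eqref{decomploc}. It lies in a disc $\{|z|\le R\}$, with $R\ge R_0$ depending only on $p,\gamma,\Gamma$. In the notation of
that lemma, $w=\rho\,T^{-1/2}D$, and $D\ge\e^{-(A+1/2)T}$ for small $\rho$. On the rest of $\Gamma^{\delta/\rho}$ we have
$$
\re f+\frac{|\gamma|}4|z|^p\le|z|-\frac{|\gamma|}2|z|^p\le-A-1-\frac{|\gamma|}4|z|^p .
$$
This part therefore contributes $O(\rho\,\e^{-(A+1)T})=O(w/T)$ to both (i) and (ii), and Lemma \ref{lem:laplace} gives these two claims.

If $T$ is bounded, so are $nS_z$, $rn^{1/p}$ and $x/n^{1/p}$. Hence $w\asymp n^{-1/p}$. We keep the contour $\Gamma^\delta$ and set $\xi=zn^{-1/p}$. This
gives (i) for $T\le1$. It also gives (iii), because $|\e^{n\psi(\xi)}-\e^{-\gamma z^p}|\le Cn^{-1/p}|z|^{p+1}\e^{-3|\gamma||z|^p/4}$ on $\Gamma^\delta$.

When $x$ moves by at most $1/r$, the quantity $r^{p-1}$ moves by at most $r^{p-1}/(nr^p)$. Distinguishing $nr^p\ge2$ from $1\le nr^p\le2$, we see that $r$
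changes by a bounded factor. Moreover $nS_z$ vanishes at $x=0$, and its derivative in $x$ is $-\ii\xi_z=O(r)$. This proves the first half of (iv). Since
$n|\xi|^p\ge(|\xi|/r)^p$, we have $|\e^{-\ii s\xi/r}|\le C\varpi(\xi)$ for $s$ in any compact subset of $\C$. By (i), the entire functions
\begin{equation}\label{family}
U_{n,x}(s):=\frac{J(n,x+s/r)}{w(n,x)}
\end{equation}
are locally bounded, uniformly in $(n,x)$. Cauchy's inequality gives the second half of (iv).
\end{proof}

We now show that $J$ is seldom much smaller than $w$. Here $|X|$ denotes Lebesgue measure.

\begin{proposition}\label{prop:lower}
Let $\varepsilon$ be small enough. For every $\eta>0$ there is $c_\eta>0$ such that, for $n$ large and every interval
$X\subset[-\varepsilon n,\varepsilon n]$ with $|X|\ge n^{1/3}/2$,
$$
\big|\{x\in X:\ |J(n,x)|<c_\eta\,w(n,x)\}\big|\le\eta\,|X| .
$$
\end{proposition}

\begin{proof}
We first prove that $\max_{[0,1]}|U_{n,x}|\ge c$. For $T\ge1$, Proposition \ref{prop:local} (ii) gives
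$$
U_{n,x}(s)=\sum_{z\in Z^\sigma}c_z\,\e^{-\ii sz}+O(\rho+1/T),\qquad\max_z|c_z|\asymp1 .
$$
The exponentials are linearly independent, so the claim holds if $\varepsilon$ is small and $T$ exceeds some constant $T_0$. For $T\le T_0$ we have
$1/r\asymp n^{1/p}$, and the claim follows from (iii) provided that the entire function $H$ is not identically zero. If $e_i$ is the unit vector of $V_i$, then
$H^{(l)}(0)$ is a nonzero multiple of $\sum_im_ie_i^{l+1}$. By Vandermonde's determinant, these numbers cannot all vanish.

If $p=2$, then $Z^\sigma$ has one element and $H$ is a nonzero multiple of $\e^{-y^2/(4\gamma)}$. The same argument then gives $|J|\ge cw$ everywhere.

Let $p\ge3$. By Montel's theorem, the closure of the family \eqref{family} is a compact set of entire functions, and it does not contain $0$. It follows that
$$
\sup_{n,x}\big|\{s\in[0,1]:|U_{n,x}(s)|\le t\}\big|\longrightarrow0\qquad\text{as }t\to0,
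$$
for otherwise a limit of functions of the family would vanish on a set of positive measure. Cover $X$ by consecutive intervals $[x_i,x_i+1/r(n,x_i)]$. Since
$1/r\le n^{1/p}\le n^{1/3}$, their total length is at most $3|X|$. On each of them $w\asymp w(n,x_i)$ by (iv), and the result follows.
\end{proof}

\begin{proposition}\label{prop:normal}
There are a polynomial $P(t,\omega)=-\gamma t^p+\sum_{l\le p-2}\zeta_l(\omega)t^l$ and functions $u_{l,m}$ as in Theorem \ref{thm1} such that, for $\delta$ and
then $\varepsilon$ small, for every $M\in\N$ and $|x|\le\varepsilon n$,
$$
J(n,x)=\sum_{m=0}^{M-1}\frac1{n^m}\sum_{l=0}^{p-2}\frac{u_{l,m}(\omega)}{2\pi}\int_\Gamma t^l\,\e^{nP(t,\omega)}\dd t+O\Big(\frac{w(n,x)}{n^M}\Big).
$$
\end{proposition}

\begin{proof}
We start with Levinson's normal form \cite{Lev}. Choose $\Xi(s)=s+O(s^2)$ holomorphic with $\psi(\Xi(s))=-\gamma s^p$. Let $\mathcal B$ be the Banach space of
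bounded holomorphic functions on a small disc $\{|t|<\delta_1\}$, and consider the equation
\begin{equation}\label{normalform}
-\gamma\,(t+\chi)^p-\ii\omega\,\Xi(t+\chi)=-\gamma t^p+\sum_{l=0}^{p-2}\zeta_l\,t^l
\end{equation}
for $(\chi,\zeta)\in\mathcal B\times\C^{p-1}$. For $\omega=0$ it is solved by $(0,0)$, and the linearization
$(\chi,\zeta)\mapsto-p\gamma t^{p-1}\chi-\sum\zeta_lt^l$ is an isomorphism onto $\mathcal B$. The implicit function theorem gives a solution that is
holomorphic in $\omega$. The map $\xi=\Xi(t+\chi(t,\omega))$ has a local inverse $t(\xi,\omega)=\xi+O(|\xi|^2+|\omega|)$, and
$\psi(\xi)-\ii\omega\xi=P(t,\omega)$. Thus $2\pi J$ is the integral of $g_0\,\e^{nP}$ over $\tilde\Gamma:=t(\Gamma^\delta,\omega)$, where $g_0:=\partial\xi/\partial t$.

For small $\omega$, the zeros of $\partial_tP$ lie in $\{|t|<\delta_1/2\}$. Following \cite{CFU,Ble}, we define by Weierstrass division
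$$
g_m=\sum_{l=0}^{p-2}u_{l,m}(\omega)\,t^l+\tilde g_m\,\partial_tP,\qquad g_{m+1}:=-\partial_t\tilde g_m .
$$
All these functions are holomorphic on one bidisc, independent of $m$. For $\delta$ and then $\varepsilon$ small, we have $\re P\le-|\gamma|\delta^p/2$ on the
segments that join the ends of $\tilde\Gamma$ to those of $\Gamma^\delta$, and $\re P\le-|\gamma||t|^p/2$ on the rest of $\Gamma$. Integrating by parts $M$
times, we obtain the announced sum, up to an error
$$
\frac{1}{2\pi n^M}\int_{\tilde\Gamma}g_M\,\e^{nP}\dd t+O\big(\e^{-|\gamma|\delta^pn/2}\big).
$$
In the variable $\xi$, the last integral has a bounded holomorphic amplitude, so it is $O(w)$ by Proposition \ref{prop:local} (i). Finally
$w\ge n^{-1/2}\e^{-C\varepsilon n}$, so the exponential term is $O(n^{-M}w)$ for all $M$ once $\varepsilon$ is small.
\end{proof}

\subsection{The interior of the support}\label{sec:interior}

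Let $\ell_-<v<\ell_+$. We have $h_*(v)>-\infty$, because very low sublevel sets of $h_v$ are contained in disjoint discs around the zeros of $F$. We apply
Lemma \ref{lem:pass} to the cycle $\R/2\pi\Z$ and integrate over \eqref{decomp} in \eqref{fourier}. Since
$|\e^{-\ii j\theta}F(\theta)^n|=\exp(nh_v(\theta)+x\im\theta)$, the integrand is at most $\e^{n(h_*-c)+C|x|}$ on $\cC_0$, while
$W_j^n\ge n^{-1/2}\e^{nh_*-C|x|}$. For small $\varepsilon$ we get
\begin{equation}\label{sumJ}
\G_j^n=\sum_{k=1}^K\e^{-\ii j\theta_k}F(\theta_k)^nJ_k(n,x)+O\big(\e^{-cn}\,W_j^n\big).
\end{equation}
Proposition \ref{prop:normal} now gives \eqref{main}. Proposition \ref{prop:local} (i) also shows that $B_j^n\le CW_j^n$.

We deduce \eqref{lower} from \eqref{sumJ}. Let $X:=[\min I-vn,\ \max I-vn-K]$, so that $|X|\ge\#I/2$ for large $n$. By Proposition \ref{prop:lower} with
$\eta=1/(2K)$, there is a set $X'\subset X$ with $|X'|\ge|X|/2$ on which $|J_k|\ge c_0w_k$ for all $k$. The constant $c_0$ is unaffected if we decrease
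$\varepsilon$. Let $x'\in X'$ and $j:=\lceil x'+vn\rceil$. For $0\le l<K$, Proposition \ref{prop:local} (iv) gives $W_{j+l}^n\asymp W_j^n$ and
$$
\G_{j+l}^n=\sum_{k=1}^K\e^{-\ii l\theta_k}\Big(\e^{-\ii j\theta_k}F(\theta_k)^nJ_k(n,x')\Big)+O\Big(\big(\e^{-cn}+\max_kr_k\big)W_j^n\Big).
$$
The numbers $\e^{-\ii\theta_k}$ are distinct, so the matrix $(\e^{-\ii l\theta_k})$ is invertible. If $\varepsilon$ is small and $n$ is large, all $r_k$ are small
compared to $c_0$, and we find $l$ such that $|\G_{j+l}^n|\ge cW_{j+l}^n$. The integer $j+l$ belongs to $I$, and a given integer arises from a set of points
$x'$ of measure at most $K$. We thus obtain at least $\#I/(4K)$ such integers.

\subsection{The edges of the support}

Let $v=\ell_-$, so that $x\in\N$. We write $F(\theta)=a_{\ell_-}\e^{\ii\ell_-\theta}\exp\phi(\e^{\ii\theta})$, where $\phi(u)=bu^d+O(u^{d+1})$ near $0$. Dividing
$a$ by $a_{\ell_-}$, we may assume that $a_{\ell_-}=1$. On a small circle,
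\begin{equation}\label{edge}
\G_j^n=\frac1{2\ii\pi}\oint\e^{n\phi(u)}u^{-x}\,\frac{{\rm d}u}u .
\end{equation}
For $x\ge1$ we now set $\rho:=\omega^{1/d}$, $u=\rho\,\e^{\ii z}$ and $f(z,\rho):=\rho^{-d}\phi(\rho\,\e^{\ii z})-\ii z$. For $0\le l<d$ we get
$$
\rho^l\,\G_{j+l}^n=\frac{\rho^{-x}}{2\pi}\int\e^{xf(z,\rho)}\,\e^{-\ii lz}\dd z,
$$
where the integral is over a horizontal segment of length $2\pi$. The function $f_0(z)=b\,\e^{\ii dz}-\ii z$ has $d$ critical points $z_k$ modulo $2\pi$,
given by $db\,\e^{\ii dz}=1$, and $f_0''(z_k)=-d$. They lie on one horizontal line, and they are the only maxima of $\re f_0$ on this line. We choose the segment
there, with noncritical ends. The points $z_k(\rho)$ correspond to the saddle points $\vartheta_k$ of Theorem \ref{thm1} (b). Lemma \ref{lem:laplace} with
$T=x$ provides a contour, on which $|u|\asymp\rho$, such that
\begin{equation}\label{edgeabs}
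\oint\big|\e^{n\phi(u)}u^{-x}\big|\,\frac{|{\rm d}u|}{|u|}\le C\,W_j^n .
\end{equation}
For $x=0$ this holds on a small enough circle. In particular $B_j^n\le CW_j^n$.

Lemma \ref{lem:laplace} also gives
$$
\rho^l\,\G_{j+l}^n=\sum_{k=1}^dc_k\,\e^{-\ii lz_k(\rho)}+O(W_j^n/x),\qquad\sum_k|c_k|\asymp W_j^n,
$$
with $c_k$ independent of $l$. The Vandermonde matrix has a bounded inverse for small $\rho$. If $x$ exceeds a fixed constant, some $l<d$ therefore satisfies
$\rho^l|\G_{j+l}^n|\ge cW_j^n$. As $\vartheta_k$ is a critical point, the derivative of $\log|\e^{-\ii j\vartheta_k}F(\vartheta_k)^n|$ in the real variable $j$ is
$\im\vartheta_k=-\log\rho+O(1)$. Hence $\rho^lW_{j+l}^n\asymp W_j^n$, and \eqref{lower} follows.

For the expansion, we adapt the proof of Proposition \ref{prop:normal}. Choose $\Xi$ holomorphic with $\Xi(0)=0$ and $\phi(s\,\e^{\Xi(s)})=bs^d$. The equation
$$
b\,t^d\e^{d\chi}-\omega\,\big(\chi+\Xi(t\,\e^\chi)\big)=b\,t^d+\sum_{l=0}^{d-1}\zeta_l\,t^l=:P
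$$
is solved by $(\chi,\zeta)=(0,0)$ for $\omega=0$. Its linearization $db\,t^d\chi-\sum\zeta_lt^l$ is an isomorphism from $\mathcal B\times\C^d$ onto $\mathcal B$,
so there is a solution that is holomorphic in $\omega$. The substitution $u=t\exp(\chi+\Xi(t\,\e^\chi))$ turns the form in \eqref{edge} into
$g_0\,\e^{nP}t^{-x}\dd t/t$, where $g_0$ is holomorphic and $g_0(0,\omega)=1$. We define by division
$$
g_m=\sum_{l=0}^{d-1}u_{l,m}(\omega)\,t^l+\tilde g_m\,(t\,\partial_tP-\omega),\qquad g_{m+1}:=-t\,\partial_t\tilde g_m .
$$
Since $t\,\partial_t(\e^{nP}t^{-x})=n\,(t\,\partial_tP-\omega)\,\e^{nP}t^{-x}$, integration by parts gives
$$
\G_j^n-\sum_{m=0}^{M-1}\frac{A_m(n,j)}{n^m}=\frac1{2\ii\pi\,n^M}\oint\frac{g_M}{g_0}\,\e^{n\phi(u)}u^{-x}\,\frac{{\rm d}u}u .
$$
The function $g_M/g_0$ is holomorphic and bounded on a neighborhood of $(u,\omega)=(0,0)$ that does not depend on $M$. Thus \eqref{edgeabs} implies
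\eqref{main}.

\subsection{Conclusion}

Theorem \ref{thm1} is proved. For Corollary \ref{cor1}, cover $[\ell_-,\ell_+]$ by finitely many of the intervals $(v-\varepsilon/2,v+\varepsilon/2)$, and cut $I$
into blocks with between $n^{1/3}$ and $3n^{1/3}$ elements. For large $n$ each block lies in one of the corresponding cones, where \eqref{lower} holds and
$B_j^n\le CW_j^n$. The limit follows from \eqref{main} with $M=0$ and \eqref{lower}, because $\log W_j^n=nh_*(v)+O(n^{1/3})$ for $|j-vn|\le n^{1/3}$.

\section{Proof of the main results. II. The tangency points}\label{sec3}

Assumptions \ref{hyp1} and \ref{hyp2} hold from now on. For small $\delta$, the formula \eqref{fourier} gives
\begin{equation}\label{sumI}
\G_j^n=\sum_{k=1}^K\e^{-\ii j\theta_k}F(\theta_k)^n\,\mathcal I_k(n,j-\alpha_kn)+O(\e^{-cn}),\qquad
\mathcal I_k(n,x):=\frac1{2\pi}\int_{-\delta}^\delta\e^{n\psi_k(\xi)-\ii x\xi}\dd\xi .
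\end{equation}
In the next two paragraphs we consider one tangency point and drop its index.

\subsection{The decay rates}

The set $\{\re\gamma\xi^p\ge0\}$ is the union of $p$ sectors of opening $\pi/p$, bisected by the $V_i$, and it contains $\pm1$. Let $V_\pm$ be the bisector of the
sector that contains $\pm1$, and let $\Gamma:=V_+-V_-$.

\begin{lemma}\label{lem:tangency}
The following holds for $\psi$, and also for $\psi^\flat$.
\begin{itemize}
\item[(i)] For small $\delta$, $\re\psi<0$ on the two arcs of $\{|\xi|=\delta\}$ that join $\pm\delta$ to $V_\pm$ within these sectors.
\item[(ii)] The chain \eqref{decomploc} can be chosen with the set $Z^\sigma$ defined before \eqref{defkappa}.
\item[(iii)] For $z\in Z^\sigma$, $\re S_z(\rho)=-\kappa^\sigma\rho^{\mu^\sigma}(1+O(\rho))$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p=q$, then $\re\gamma\xi^p\ge\beta\delta^p$ on the arcs, which gives (i). If $p<q$, the point $\xi$ at angular distance $s\in[0,\pi/(2p)]$ from $\pm\delta$
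satisfies
$$
\re\psi(\xi)=\re\psi(\pm\delta)-|\gamma|\delta^p\sin(ps)+O(\delta^{p+1}s)<0 .
$$

There is always a root of \eqref{roots} with $\sigma\im z\le0$. Indeed the roots sum to zero if $p\ge3$, and $\sigma\im z=-\re(1/\gamma)/2$ if $p=2$. To
prove (ii), it suffices to join the ends of $\Gamma^{R_0}$, for a large $R_0$, by a path on which $\re f_0$ is maximal exactly on $Z^\sigma$, and which passes
once and smoothly through each point of $Z^\sigma$. Such a path goes from one valley of each of these points to the opposite one, so it can be straightened to
the form \eqref{decomploc} with $m_z=\pm1$.

\emph{First case: $y:=y^\sigma>0$.} We use the line $\{\sigma\im z=-y\}$. Either $p=q$, or $p$ is odd and $\sigma\im\gamma>0$. In both situations, expanding
$(t-\ii\sigma y)^p$ shows that $\re\gamma z^p\ge c|z|^2$ near the ends of the line. The ends therefore lie in the sectors of $V_\pm$, and
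$\re f_0\le R_0-cR_0^2$ on the arcs of radius $R_0$ that join the line to $V_\pm$. At a maximum of $\re f_0$ on the line, we have
$p\gamma z^{p-1}=-\ii\sigma s$ for some $s\in\R$, and then $\re f_0(z)=(s/p-1)\,y$. If $s>0$, then $s^{-1/(p-1)}z$ is a root of \eqref{roots}, and the
minimality of $y$ forces $s\le1$. The maximum is thus $-(1-1/p)\,y$, and it is attained exactly on $Z^\sigma$. This proves (ii). It also proves (iii), since
$S_z=\rho^pf_0(z)+O(\rho^{p+1})$.

\emph{Second case: $y^\sigma=0$.} Here $p<q$ and $f_0=\ii\phi$ for a real polynomial $\phi$. For small $\eta>0$ we use the curve $t+\ii\eta\,\phi'(t)$,
$|t|\le R_0$, on which
$$
\re f_0=-\eta\,\phi'(t)^2+O(\eta^3|\phi'(t)|^3).
$$
This is negative except at the real roots of \eqref{roots}. We return vertically to $\pm R_0$ and follow the arcs to $V_\pm$, on which
$\re f_0\le R_0s-|\gamma|R_0^p\sin(ps)$. On these pieces $\re f_0<0$, except at $\pm R_0$. These two points are not critical, so we can bypass them within
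$\{\re f_0<0\}$. This proves (ii). Finally,
$$
f(z,\rho)=f^\natural(z,\rho)+\rho^{q-p}\big(-\beta z^q+O(\rho)\big),
$$
where $f^\natural$ is purely imaginary for real $(z,\rho)$ and $f^\natural(\cdot,0)=f_0$. The critical point of $f^\natural$ near a real root $z$ is real, so its
critical value is purely imaginary. The perturbation changes this value by $-\beta z^q\rho^{q-p}+O(\rho^{q-p+1})$. As $|z|=(p|\gamma|)^{-1/(p-1)}$, we get (iii).
\end{proof}

For $|x|\le\varepsilon n$ and $\varepsilon$ small, Lemma \ref{lem:tangency} gives
\begin{equation}\label{IJ}
\mathcal I(n,x)=J(n,x)+O(\e^{-cn}),\qquad w(n,x)\asymp E^1(n,x)\,\exp\big(O(n\rho^{\mu^\sigma+1})\big).
\end{equation}

\subsection{The expansion and the tail}

\begin{proposition}\label{prop:edgeworth}
Let $M\in\N$ and $\tau\in(0,1)$. For $\delta$ and then $\varepsilon$ small, and for $|x|\le\varepsilon n$,
$$
\Big|\,\mathcal I(n,x)-\sum_{m=0}^{M-1}\cK_m(n,x)\Big|\le C\,n^{-M/q}E^\tau(n,x)+C\,\e^{-cn}.
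$$
For $|x|\ge\varepsilon n$, we have $|\mathcal I(n,x)|\le C\,\e^{-cn}$ and $|\cK_m(n,x)|\le C\,\e^{-c(n+|x|)}$ for $m<M$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ with $\eta\le|\gamma|/4$ and $\eta R^q\le(1-\tau)\kappa^\pm/2$, where $R$ comes from Proposition \ref{prop:local}. Let
$g(\xi):=\e^{n\xi^q\varphi(\xi)}-\sum_{m<M}Q_m(n,\xi)$. We take $\delta\le1$ such that $|\varphi|\le\eta/2$ on $\{|\xi|\le\delta\}$. On this disc, Taylor's formula
for $s\mapsto\e^{n\xi^q\varphi(s\xi)}$ gives
$$
|g(\xi)|\le C\,|\xi|^M(1+n|\xi|^q)^M\,\e^{\eta n|\xi|^q/2}\le C\,n^{-M/q}\,\e^{\eta n|\xi|^q}.
$$
Since $\re\psi^\flat(\xi)=-\beta\xi^q$ on $\R$, the part $|\xi|\ge\delta$ of $\cK_m$ is $O(\e^{-cn})$. By Lemma \ref{lem:tangency} (i), for $|x|\le\varepsilon n$,
$$
\mathcal I-\sum_{m<M}\cK_m=\frac1{2\pi}\int_{\Gamma^\delta}g(\xi)\,\e^{n\psi^\flat(\xi)-\ii x\xi}\dd\xi+O(\e^{-cn}).
$$
We have $\e^{\eta n|\xi|^q}\le\e^{\eta R^qnr^q}\varpi(\xi)$ and $nr^q\le1+n\rho^{\mu^\sigma}$. Proposition \ref{prop:local} (i), applied to $\psi^\flat$, bounds the
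integral by
$$
C\,n^{-M/q}\exp\Big(\frac{1-\tau}2\,\kappa^\sigma n\rho^{\mu^\sigma}\Big)\,w^\flat(n,x),
$$
where $w^\flat$ is the envelope of $\psi^\flat$. By Lemma \ref{lem:tangency} (iii), $w^\flat\le CE^{(1+\tau)/2}$ for small $\varepsilon$. This proves the first estimate.

Let now $|x|\ge\varepsilon n$. Since $\psi'(0)=0$, Young's inequality gives, for $t\in[-\delta,\delta]$ and small $y>0$,
$$
\re\psi(t\pm\ii y)\le-\frac\beta2t^q+Cy\,(|t|+y)\le-\frac\beta4t^q+Cy^{q/(q-1)} .
$$
The final bound holds for $\psi^\flat$ and all $t\in\R$, because the additional term $Cy|t|^{q-1}$ is absorbed in the same way. We fix $y$ so small that
$Cy^{q/(q-1)}\le\min(\varepsilon y/2,\beta\delta^q/8)$, and we move the contours to $\im\xi=-\sigma y$. There the exponential factor is at most
$\exp(-n\beta t^q/4-y|x|/2)$. In the case of $\mathcal I$, the two vertical segments contribute $O(\e^{-n\beta\delta^q/8})$. Both bounds follow.
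\end{proof}

\subsection{Conclusion}

Let $L:=2+2\max(|\ell_-|,|\ell_+|)$. For $|j|\le Ln$, the estimate \eqref{LLT} follows from \eqref{sumI} and Proposition \ref{prop:edgeworth}. For $|j|>Ln$,
we have $\G_j^n=0$ and $|j-\alpha_kn|\ge|j|/2$, so it follows from the tail bound on $\cK_{k,m}$.

Let $v$ be one of the drifts. In a small cone around $v$, the terms of \eqref{sumI} with $\alpha_k\neq v$ are $O(\e^{-cn})$. By \eqref{IJ}, the formula
\eqref{sumJ} then holds with the tangency points of drift $v$, once the cone is narrow enough. Section \ref{sec:interior} derives \eqref{main} and \eqref{lower}
from that formula alone. Hence \emph{Theorem \ref{thm1} holds at $v$ with these points, the stars $V_+-V_-$ and the explicit sets $Z^\sigma$}.

Finally let $1<\tau_1<\tau_2<\tau$. For a small $\omega_0>0$, let $\iota$ be the minimum of $\kappa_k^+\omega_0^{\mu_k^+/(p_k-1)}$ over the points of drift
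$v$. By \eqref{lower} and \eqref{IJ}, for all large $n$ there is $j=(v+\omega_0)n+O(n^{1/3})$ with $|\G_j^n|\ge\e^{-\tau_1\iota n}$. Since $\iota\to0$ as
$\omega_0\to0$, the right-hand side of \eqref{LLT} at this point is $O(\e^{-\tau_2\iota n})$ if $\omega_0$ is small enough. Thus \eqref{LLT} with $M=0$ fails
for $\tau>1$, and Theorem \ref{thm2} is proved.

\section{Consequences}\label{sec4}

\subsection{The damped Airy approximation}

We recall some classical facts \cite[Chapter 11]{Olv}. Let $\langle y\rangle:=1+|y|$ and $\mathfrak e(y):=\exp(-\frac23\max(y,0)^{3/2})$. On $\R$,
\begin{equation}\label{airybound}
\langle y\rangle^{1/2}|\Ai(y)|+|\Ai'(y)|\le C\,\langle y\rangle^{1/4}\,\mathfrak e(y).
\end{equation}
As $t\to+\infty$, with $\Psi:=\frac23t^{3/2}-\frac\pi4$,
\begin{equation}\label{airyasymp}
\Ai(-t)=\frac{\cos\Psi+\frac5{48}t^{-3/2}\sin\Psi+O(t^{-3})}{\sqrt\pi\,t^{1/4}},\qquad
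\Ai'(-t)=\frac{t^{1/4}}{\sqrt\pi}\big(\sin\Psi+O(t^{-3/2})\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor2}]
We now write $L:=(3c_3n)^{1/3}$, $y:=x/L$, $\kappa:=c_4/(9c_3^2)$ and $c_\star:=c_4/(3c_3)$. We apply Theorem \ref{thm1} at $v=\alpha$ with $M=1$. Here
$P=-\ii c_3t^3-\ii\zeta t+\zeta_0$ with $\zeta:=\ii\zeta_1$, so that for $|\omega|\le\varepsilon$,
\begin{equation}\label{airyexp}
\G_j^n=\e^{n\zeta_0(\omega)}\Big(\frac{u_{0,0}(\omega)}L\Ai(Y)+\frac{\ii\,u_{1,0}(\omega)}{L^2}\Ai'(Y)\Big)+O\Big(\frac wn\Big),\qquad Y:=\frac{n\,\zeta(\omega)}L .
\end{equation}
Let us identify the coefficients. We have $\Xi(s)=s+\ii c_\star s^2+O(s^3)$ and $g_0(t,0)=\Xi'(t)$, whence $u_{0,0}(0)=1$ and $\ii\,u_{1,0}(0)=-2c_\star$.
Differentiating \eqref{normalform} at $\omega=0$ gives $\zeta'(0)=1$, so $\zeta=\omega+A\omega^2+O(\omega^3)$ for some $A\in\C$. The function $\zeta_0$ is the
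mean of the two critical values of $P$, which are the $S_z$. For $\omega<0$, the two roots $z$ are opposite and $S_z=f_0(z)\rho^3-\kappa\rho^4+O(\rho^5)$.
Since $f_0$ is odd and $\zeta_0$ is holomorphic in $\omega$, we get $\zeta_0=-\kappa\omega^2+O(\omega^3)$.

We have $r\asymp n^{-1/3}\langle y\rangle^{1/2}$ and $|\omega|\le r^2$, so $\langle y\rangle^{1/2}|Y-y|\le Cnr^5$. By Gronwall's lemma for the Airy equation, the
bounds \eqref{airybound} extend to the values of $\Ai$ and $\Ai'$ on the segment $[y,Y]$, at the price of a factor $\e^{Cnr^5}$. Therefore
$$
\Big|\,\G_j^n-\frac{\e^{-\kappa n\omega^2}}L\Ai(y)\Big|\le C\,(r+nr^5)\,\e^{Cnr^5-\kappa n\omega^2}\,\frac{\mathfrak e(y)}{n^{1/3}\langle y\rangle^{1/4}}+C\,\frac wn .
$$
For $x\ge0$, removing the factor $\e^{-\kappa n\omega^2}$ on the left costs at most $Cnr^4\,n^{-1/3}\langle y\rangle^{-1/4}\mathfrak e(y)$. We use
$nr^4\le1+n\omega^2$ for $x<0$, and $nr^3\le C\langle y\rangle^{3/2}$ for $x\ge0$. Since $r$ is small, all these errors are bounded by
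$Cr\,n^{-1/3}\langle y\rangle^{-1/4}$ times the exponential in \eqref{GH}. This proves \eqref{GH} for $|\omega|\le\varepsilon$.

For $|\omega|\ge\varepsilon$, the two terms satisfy \eqref{GH} separately. Indeed $\G_j^n$ is $O(\e^{-cn})$ and vanishes unless $|j|\le Cn$, while for $\cH_j^n$ we
use \eqref{airybound} and $\langle y\rangle^{1/2}\ge cn^{1/3}$. Summing \eqref{GH} gives the upper bounds on the norms.

For the lower bounds, let $x=-X\sqrt n$ with $X$ in a compact subset of $(0,+\infty)$. Then $|y|\asymp n^{1/6}$ and $Y-y=A\omega y+O(\omega^2|y|)$. A Taylor
expansion in \eqref{airyexp} gives
\begin{equation}\label{secondterm}
\G_j^n-\cH_j^n=\frac{\e^{-\kappa X^2}}{L^2}\,\big(AX^2-2c_\star\big)\Ai'(y)+O(n^{-7/8}).
\end{equation}
Choose an interval of values of $X$ on which $|AX^2-2c_\star|\ge c_\star$. There the phase $\Psi$ in \eqref{airyasymp} varies by $\asymp n^{-1/4}$ from one $j$ to
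the next. Hence $|\G_j^n-\cH_j^n|\ge cn^{-5/8}$ for at least $c\sqrt n$ values of $j$.
\end{proof}

The Gaussian factor in \eqref{GH} cannot be replaced by $\exp(-c|x|^{3/2}/n^{1/2})$, which is the weight claimed for $x<0$ in the January 2022 version of
\cite{Cou}. This is also true for the approximation $\mathbb G_j^n$ used there. For $x=-X\sqrt n$, it amounts to keeping only $\cos\Psi$ in \eqref{airyasymp}, up
to a negligible error. So $\G_j^n-\mathbb G_j^n$ obeys \eqref{secondterm} with the factor $AX^2-2c_\star+5c_3/(16X^2)$, and it also reaches the size $n^{-5/8}$.

\subsection{Growth in the maximum norm. I. The second term}

The norm of the $n$-th iterate of the scheme on $\ell^\infty$ is $\|\G^n\|_{\ell^1}$. The first term below is known from \cite{Gir} and \cite{Cou}. The second one does
not depend on the scheme.

\begin{corollary}\label{cor3}
Under \eqref{LWtype},
$$
\|\G^n\|_{\ell^1}=\frac{\sqrt3\,\Gamma(3/8)}{\pi^{3/2}}\,\frac{|c_3|^{1/2}}{c_4^{3/8}}\,n^{1/8}+C_{\Ai}+O(n^{-1/8}),
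$$
where $\Gamma$ is Euler's function and
$$
C_{\Ai}:=\lim_{Y\to+\infty}\Big(\int_{-Y}^{+\infty}|\Ai(y)|\dd y-\frac{8\,Y^{3/4}}{3\,\pi^{3/2}}\Big).
$$
\end{corollary}

\begin{proof}
Assume $c_3>0$. By Corollary \ref{cor2} we may replace $\G^n$ by $\cH^n$. Let $\eta:=\kappa L^2/n\asymp n^{-1/3}$. The norm of $\cH^n$ is a Riemann sum, with step
$1/L$, of the function $|\Ai(y)|\exp(-\eta\min(y,0)^2)$. By \eqref{airybound}, this function has total variation $O(\eta^{-5/8})$. The sum therefore differs from the
integral by $O(\eta^{-5/8}/L)=O(n^{-1/8})$.

Write $|\Ai(-t)|=2\pi^{-3/2}t^{-1/4}+\Delta(t)$ for $t>0$. The first part contributes $\pi^{-3/2}\Gamma(3/8)\,\eta^{-3/8}$, which is the leading term. The function
$|\cos\Psi|-2/\pi$ has a bounded primitive in $\Psi$, and $t^{-1/4}\dd t=t^{-3/4}\dd\Psi$. By \eqref{airyasymp} and an integration by parts,
$\int_0^Y\Delta=\Delta_0+O(Y^{-3/4})$ for some constant $\Delta_0$. Hence
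$$
\int_0^{+\infty}\Delta(t)\,\e^{-\eta t^2}\dd t=\int_0^{+\infty}\Big(\int_0^Y\Delta\Big)\,2\eta Y\e^{-\eta Y^2}\dd Y=\Delta_0+O(\eta^{3/8}).
$$
It remains to note that $C_{\Ai}=\Delta_0+\int_0^{+\infty}|\Ai|$.
\end{proof}

\subsection{Growth in the maximum norm. II. Several tangency points}

Our last result extends the asymptotics of \cite{Gir} to any number of maxima. Wave packets with the same drift may interfere, so the leading coefficient is allowed
to depend on their phases.

\begin{corollary}\label{cor4}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold, and let $\nu_k:=(1-p_k/q_k)/2$ and $\nu:=\max_k\nu_k$. There is a continuous positive function $\Theta$ on the torus
$\{|z_1|=\dots=|z_K|=1\}$ such that
$$
\|\G^n\|_{\ell^1}=n^\nu\Big(\Theta\big(F(\theta_1)^n,\dots,F(\theta_K)^n\big)+o(1)\Big).
$$
\end{corollary}

\begin{proof}
We use \eqref{sumI} and the bound $|\mathcal I_k|\le CE_k^{1/2}+C\e^{-cn}$ of Proposition \ref{prop:edgeworth}, where $1/2$ is the value of $\tau$. Exponentially small
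terms are negligible, since only $O(n)$ indices matter. Let $L_k:=n^{1-(p_k-1)/q_k}$. If $\mu_k^\sigma=q_k$, then for $s:=\sigma x/L_k>0$,
$$
E_k^{1/2}(n,x)\le C\,\frac{n^{\nu_k}}{L_k}\,s^{-\frac{p_k-2}{2p_k-2}}\exp\big(-c\,s^{q_k/(p_k-1)}\big).
$$
If $\mu_k^\sigma<q_k$, the sum of $E_k^{1/2}$ over this side is $O(1)=o(n^\nu)$. Up to $o(n^\nu)$, we may thus keep only the pairs $(k,\sigma)$ with $\nu_k=\nu$ and
$\mu_k^\sigma=q_k$. We may also restrict each of them to the window $1/N\le s\le N$, with an error $(\eta_N+o(1))\,n^\nu$, where $\eta_N\to0$ as $N\to\infty$. We group
these pairs according to $(\alpha_k,\sigma,(p_k-1)/q_k)$. For large $n$ the windows of different groups are disjoint, so it suffices to treat one group, with scale $L$.

In its window we have, uniformly,
$$
n^{-\nu}L\,\mathcal I_k(n,x)=\sum_{b:\,k(b)=k}D_b(s)\,\e^{\ii n\phi_b(\omega)}+o(1),
$$
where $b$ runs over a finite set and the $D_b$ are continuous, integrable and not identically zero on $(0,+\infty)$. If $\nu=0$, this is Proposition \ref{prop:local} (iii),
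with one index $b$ for each $k$ and $\phi_b=0$. If $\nu>0$, it follows from Proposition \ref{prop:local} (ii) with $b=(k,z)$ and $z\in Z_k^\sigma$, because $T\to\infty$,
$n\rho^q=s^{q/(p-1)}$ and $n\rho^{q+1}\to0$. In that case $\ii\phi_b$ is the part of $S_z$ of degree less than $q$ in $\rho$. By Lemma \ref{lem:tangency} (iii), $\phi_b$ is
a real combination of powers $|\omega|^e$ with $1<e<q/(p-1)$. Its first term is $-\sigma z(1-1/p)\rho^p$, so the pairs $(\theta_{k(b)},\phi_b)$ are distinct.

Let $u_b:=\exp(-\ii j\theta_{k(b)}+\ii n\phi_b(\omega))$. Let $\mathcal M$ be the group of integer vectors $m$ such that $\sum m_b\theta_{k(b)}\in2\pi\Z$ and
$\sum m_b\phi_b\equiv0$. If $m\in\mathcal M$, then $\prod u_b^{m_b}=1$. If $m\notin\mathcal M$, consider the phase of this product as a function of $j$. For large $n$, its
derivative is monotone on the window. Its distance to $2\pi\Z$ is at least $c$, or at least $c(L/n)^{e-1}$ for one of the above exponents $e$. In both cases this is
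much larger than $1/L$. The Kusmin-Landau inequality \cite[Theorem 2.1]{GK} bounds an exponential sum with monotone phase derivative by a constant over that distance.
The sum of $\prod u_b^{m_b}$ over any subinterval of the window is therefore $o(L)$.

By Weyl's criterion, the points $(s,u)$ become equidistributed for ${\rm d}s\otimes{\rm d}u$, where ${\rm d}u$ is the Haar probability measure of the compact group
$\mathcal M^\perp$. After division by $n^\nu$ and in the limit $N\to\infty$, the group of pairs contributes
$$
\int_0^{+\infty}\int_{\mathcal M^\perp}\Big|\sum_bD_b(s)\,z_{k(b)}\,u_b\Big|\dd u\dd s,\qquad z_k=F(\theta_k)^n .
$$
The convergence is uniform in $z$ by equicontinuity, and this expression is continuous in $z$. The $u_b$ are distinct characters of $\mathcal M^\perp$, so the inner integral
is at least $\max_b|D_b(s)|$. Summing over the groups gives a positive function $\Theta$.
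\end{proof}

\end{document}
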